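\documentclass[11pt, oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage{stmaryrd}
\usepackage{hyperref}

\title[Comparison theorem for analytic Iwasawa cohomology]{A short proof of the comparison theorem for analytic Iwasawa cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Dfm}{\mathbf{Dfm}}
\newcommand{\Rlim}{\mathbf{Rlim}\,}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\Iw}{\mathrm{Iw}}
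\newcommand{\Zd}{Z_{\mathrm{diag}}}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\tot}{\mathbin{\tilde{\otimes}}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Comp}{\operatorname{Comp}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\begin{document}

\begin{abstract}
We give an elementary proof of Steingart's comparison between the Iwasawa cohomology of an $L$-analytic $(\varphi_L,\Gamma_L)$-module and the analytic cohomology of its Lubin--Tate deformation. Both sides can be computed on one fixed annulus, where the comparison amounts to dividing a power series by $X-Y$. The isomorphism in the derived category requires neither a coadmissibility hypothesis nor a finiteness theorem.
\end{abstract}

\maketitle

\section*{Introduction}

By Shapiro's lemma, the Iwasawa cohomology of a $p$-adic Galois representation is the Galois cohomology of the family of its twists. Kedlaya, Pottharst and Xiao proved the corresponding statement for cyclotomic $(\varphi,\Gamma)$-modules over the Robba ring in \cite[Theorem 4.4.8]{KPX} (cf.\ \cite{Jain} for pseudorigid coefficients). This note is about the Lubin--Tate version.

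Let $\Gamma_L$ be the Galois group of a Lubin--Tate tower over a finite extension $L$ of $\Q_p$, let $U\cong o_L$ be an open subgroup, and let $K\subset\C_p$ be a complete extension of $L$ which contains a Lubin--Tate period. The algebra $D=D(U,K)$ of $L$-analytic distributions is the ring of functions on an open unit disc with coordinate $Z$, and thus a projective limit of affinoid algebras $D_n$. An $L$-analytic $(\varphi_L,\Gamma_L)$-module $M$ gives rise to two objects over $D$. One is the complex $C_\Psi(M)=[M\xrightarrow{\Psi-1}M]$ in degrees $1$ and $2$, with cohomology $H^i_{\Iw}(M)$. The other is the projective system of analytic Herr complexes $C_{\Psi,Z}(\Dfm_n(M))$ of the deformation $\Dfm_n(M)=D_n\hot_KM$.

\begin{introtheorem}[cf.\ Theorem \ref{thm:main}]\label{intro:main}
Let $M$ be an $L$-analytic $(\varphi_L,\Gamma_L)$-module over $\cR_K$, or over the relative Robba ring $\cR_A$ of a $K$-affinoid algebra $A$. In the derived category $\mathbf{D}(D)$ there is a canonical isomorphism
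$$C_\Psi(M)\simeq\Rlim C_{\Psi,Z}(\Dfm_n(M)).$$
If $H^2_{\Iw}(M)$ is coadmissible, it induces $H^i_{\Iw}(M)\cong\varprojlim_nH^i_{\Psi,Z}(\Dfm_n(M))$ for all $i$.
\end{introtheorem}

For $M$ with coadmissible Iwasawa cohomology this is the main theorem of Steingart \cite[Theorem 1]{Ste}. His proof uses Sen theory to show that $Z$ is injective on the deformation, and determines the image of $Z$ by norm estimates for lifts to $\Q_p$-analytic distributions. It then needs strictness results, the finiteness of $M/(\Psi-1)$, a derived equivalence for Fr\'echet--Stein algebras, and the finiteness of analytic cohomology in families from \cite{SteFin}.

Recently M.~Schneider and Steingart \cite{SS} showed that, with coefficients in $\C_p$, the comparison map in degree one is always bijective. They deduce that $M^{\Psi=1}$ is coadmissible, and go on to prove perfectness and a rank formula for modules over $\cR_L$. According to the outline in their introduction, on which our account is based, the argument builds on the technical results of \cite{Ste}. The discovery that coadmissibility need not be assumed is therefore theirs. Our contribution is a proof of Theorem \ref{intro:main} which uses none of the tools listed above.

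It rests on two observations. The first removes the need to interchange the limit over $n$ with the union $M=\bigcup_rM^r$ over annuli. Since $\Psi$ enlarges the annulus of convergence, it is locally nilpotent on $M/M^r$. Hence all complexes can be computed on a single model $M^r$, with $r$ \emph{independent of $n$}. The second is that $Z$ acts on $D\hot_KM^r$ as the difference of $Y=1\otimes Z$ and $X=Z\otimes1$ in the Lubin--Tate group. Up to a unit this is $X-Y$, so its kernel and cokernel can be read off from divided differences.

The detailed form of Steingart's theorem, \cite[Theorem 3.24]{Ste}, also describes each level $n$ in terms of a completion $D_n\tot_DM$ of $D_n\otimes_DM$. Theorem \ref{intro:main} does not depend on this description. We prove it separately, by a residue computation, and so recover the whole statement.

\begin{introtheorem}[cf.\ Theorem \ref{thm:levels}]\label{intro:levels}
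For every $M$ as above and every $n$ the natural map $C_{\Psi,Z}(\Dfm_n(M))\to C_\Psi(D_n\tot_DM)$ is a quasi-isomorphism. Together with $M\to D_n\otimes_DM\to D_n\tot_DM$ these maps induce the isomorphism of Theorem \ref{intro:main}.
\end{introtheorem}

The finiteness theorem of \cite{SteFin} enters only in Section \ref{sec:perfect}, which contains applications. There we see that for $M$ over $\cR_K$ the Iwasawa cohomology is always coadmissible and $C_\Psi(M)$ is perfect. This covers Theorems 2 and 3 of \cite{Ste} as well.

Several of our ingredients are classical. That $\Psi$ improves convergence is exploited in \cite{CC} and \cite{KPX}. The sequence in Lemma \ref{lem:division} is the one used in \cite{KPX} and \cite{Ste}, and our proof of it is the usual resolution of the diagonal from holomorphic functional calculus (cf.\ \cite{Tay}). In Proposition \ref{prop:closed} we use Berberian's device \cite{Ber} for turning approximate eigenvectors into eigenvectors.

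\section{Preliminaries}

\subsection{Distributions}
Fix a Lubin--Tate group over $o_L$ for a uniformiser $\pi_L$, with character $\chi_{\LT}\colon\Gamma_L\cong o_L^\times$, and put $q=\#(o_L/\pi_L)$. We write $Y\ominus X\in o_L\llbracket X,Y\rrbracket$ for its subtraction law and $t=\log_{\LT}(T)$ for its logarithm. The derivative $t'$ is a unit of $o_L\llbracket T\rrbracket$. Let $U=\chi_{\LT}^{-1}(1+\pi_L^mo_L)$, with $m$ so large that $\pi_L^{-m}\log\chi_{\LT}$ identifies $U$ with $o_L$.

Since $K$ contains a period $\Omega_L$, Fourier theory \cite[Theorem 2.3, Corollary 3.7]{ST01} identifies $D=D(U,K)$ with the Fr\'echet algebra of power series in $Z$ which converge on the open unit disc. The Dirac distributions span a dense subspace and are given by
\begin{equation}\label{eq:dirac}
\delta_\gamma=\exp\bigl(\log\chi_{\LT}(\gamma)\cdot\lambda(Z)\bigr),\qquad\lambda(Z):=\pi_L^{-m}\Omega_L\log_{\LT}(Z).
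\end{equation}
Fix a Fr\'echet--Stein presentation $D=\varprojlim_nD_n$ by an increasing affinoid cover of the disc. In particular $D$ is dense in each $D_n$. We put $D_\infty:=D$. A $D$-module $H$ is \textbf{coadmissible} if each $D_n\otimes_DH$ is finitely generated over $D_n$ and $H=\varprojlim_nD_n\otimes_DH$ (cf.\ \cite[\S3]{ST03}).

\subsection{Analytic $(\varphi_L,\Gamma_L)$-modules and their complexes}
For a $K$-affinoid algebra $A$ let $\cR_A^r$ be the ring of Laurent series over $A$ converging on $r\leq\abs{T}<1$, and let $\cR_A=\bigcup_r\cR_A^r$. The Gauss norms $\abs{\sum a_iT^i}_s=\max_i\abs{a_i}s^i$ for $r\leq s<1$ make $\cR_A^r$ a Fr\'echet space. All radii lie in $p^{\Q}$, and $r$ is tacitly assumed to be close enough to $1$.

A \textbf{$(\varphi_L,\Gamma_L)$-module} over $\cR_A$ is the union $M=\bigcup_rM^r$ of its \textbf{models}. These are finite projective $\cR_A^r$-modules, related by base change, with a continuous semilinear $\Gamma_L$-action and compatible equivariant isomorphisms
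$$M^{r^{1/q}}\cong\cR_A^{r^{1/q}}\otimes_{\varphi_L,\cR_A^r}M^r.$$
Applying $q^{-1}$ times the trace of $\varphi_L$ to the first factor defines the left inverse $\Psi$ of $\varphi_L$. By construction it consists of continuous equivariant maps
\begin{equation}\label{eq:psi}
\Psi\colon M^{r^{1/q}}\to M^r.
\end{equation}
In particular $\Psi$ preserves the submodule $M^r\subset M^{r^{1/q}}$.

Throughout, $M$ is \textbf{$L$-analytic}, i.e., the derived action of $\operatorname{Lie}(\Gamma_L)$ is $L$-bilinear. The action of $\Gamma_L$ on $M^r$ then extends to a continuous action of $D(\Gamma_L,K)\supset D$ (cf.\ \cite{BSX,SteFin}); for Fr\'echet spaces separate and joint continuity agree. This action commutes with $\Psi$ by density of the Dirac distributions. By \eqref{eq:dirac} the element $\lambda(Z)$ acts as $\nabla_M=\lim_{\gamma\to1}(\gamma-1)/\log\chi_{\LT}(\gamma)$. This operator satisfies the Leibniz rule for the derivation
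$$\nabla=t\frac{d}{dt}=\frac{t}{t'}\frac{d}{dT}.$$

\begin{defn}
For a module $N$ with commuting endomorphisms $\Psi$ and $Z$ let $C_\Psi(N)=[N\xrightarrow{\Psi-1}N]$, in degrees $1,2$, and
$$C_{\Psi,Z}(N)=\Bigl[N\xrightarrow{x\mapsto((\Psi-1)x,\,Zx)}N\oplus N\xrightarrow{(x,y)\mapsto(\Psi-1)y-Zx}N\Bigr],$$
in degrees $0,1,2$. We write $H^i_{\Psi,Z}(N)$ for the cohomology of the second complex. The \textbf{Iwasawa cohomology} of $M$ is $H^i_{\Iw}(M)=H^i(C_\Psi(M))$.
\end{defn}

\begin{rem}\label{rem:formal}
\begin{enumerate}[(i)]
\item If $\Psi-1$ is bijective on $N$, both complexes are acyclic.
\item A $\Psi$-equivariant exact sequence $0\to N\xrightarrow{Z}N\xrightarrow{\mu}N'\to0$ induces a quasi-isomorphism $C_{\Psi,Z}(N)\to C_\Psi(N')$, given by $(x,y)\mapsto\mu(y)$ in degree $1$ and by $\mu$ in degree $2$.
\end{enumerate}
\end{rem}
\begin{proof}
The total complex of a square with two parallel bijections is acyclic. This gives (i). It also applies to the kernel of the surjection in (ii).
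\end{proof}

\subsection{Derived limits}
We use two standard facts about projective systems indexed by $\N$. For a system of complexes $C_n$ there are exact sequences
\begin{equation}\label{eq:milnor}
0\to\varprojlim\nolimits^1H^{i-1}(C_n)\to H^i(\Rlim C_n)\to\varprojlim H^i(C_n)\to0
\end{equation}
(cf.\ \cite[Tag 0CQE]{Stacks}). For a system of Fr\'echet spaces whose transition maps are continuous with dense image, $\varprojlim^1$ vanishes. This is the Mittag-Leffler theorem \cite[Chapter 0, 13.2.4]{EGA}.

\section{Cohomology of the Lubin--Tate deformation}

In this section we prove Theorems \ref{intro:main} and \ref{intro:levels}. We fix a radius $r$ and abbreviate
$$V:=M^r,\qquad V_n:=D_n\hot_KV\quad(n\leq\infty).$$
The $V_n$ are Fr\'echet spaces in which $D\otimes_KV$ is dense, and $V_\infty=\varprojlim_nV_n$.

\begin{defn}
The \textbf{Lubin--Tate deformation} of $M$ is the system of modules $\Dfm_n(M)=\bigcup_{r'}D_n\hot_KM^{r'}$ for $n\in\N$. On these, and on the $V_n$, we let $\Psi$ act through the second factor and $\gamma\in U$ as $\delta_{\gamma^{-1}}\otimes\gamma$. The continuous extension of the latter action to $D$ is the \textbf{diagonal action}, and $\Zd$ denotes the resulting action of $Z$. The complexes $C_{\Psi,Z}$ are formed with $\Zd$ and are viewed as complexes of $D$-modules through the first factor.
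\end{defn}

\subsection{Comparison on a fixed annulus}

\begin{lem}\label{lem:radius}
The inclusions $C_\Psi(V)\to C_\Psi(M)$ and $C_{\Psi,Z}(V_n)\to C_{\Psi,Z}(\Dfm_n(M))$ are quasi-isomorphisms for all $n\in\N$.
\end{lem}
\begin{proof}
By \eqref{eq:psi} every element of $M/V$ or of $\Dfm_n(M)/V_n$ is killed by a power of $\Psi$. On these quotients $1-\Psi$ therefore has the inverse $\sum_{k\geq0}\Psi^k$, and Remark \ref{rem:formal}(i) applies.
\end{proof}

The ring $D\hot_KD$ acts continuously on each $V_n$, factor by factor. It consists of the power series in $X=Z\otimes1$ and $Y=1\otimes Z$ which converge on the open unit bidisc. By \eqref{eq:dirac}, the continuous homomorphism $D\to D\hot_KD$ given by $f\mapsto f(Y\ominus X)$ sends $\delta_\gamma$ to $\delta_{\gamma^{-1}}\otimes\delta_\gamma$. So it induces the diagonal action. The series $Y\ominus X$ vanishes for $X=Y$ and has linear term $Y-X$. Hence
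\begin{equation}\label{eq:unit}
\Zd=Y\ominus X=(X-Y)\,u\qquad\text{with }u\in o_L\llbracket X,Y\rrbracket^\times\subset(D\hot_KD)^\times.
\end{equation}

\begin{lem}\label{lem:division}
With $\mu(f\otimes v)=fv$, the sequence of $D$-modules
$$0\to V_\infty\xrightarrow{\Zd}V_\infty\xrightarrow{\mu}V\to0$$
is exact.
\end{lem}
\begin{proof}
By \eqref{eq:unit} we may replace $\Zd$ by $X-Y$. Clearly $\mu$ is surjective and $\mu\circ(X-Y)=0$. For $f\in D$ the series $\frac{f(X)-f(Y)}{X-Y}$ has Gauss norm at most $\rho^{-1}\abs{f}_\rho$ on the bidisc of radius $\rho<1$. Thus
$$h(f\otimes v):=\frac{f(X)-f(Y)}{X-Y}\,(1\otimes v)$$
defines a continuous endomorphism of $V_\infty$. It satisfies
\begin{equation}\label{eq:homotopy}
h\bigl((X-Y)x\bigr)=x,\qquad(X-Y)h(x)=x-1\otimes\mu(x).
\end{equation}
Both identities are immediate for $x=f\otimes v$ and follow in general by continuity. The first gives injectivity and the second gives exactness in the middle.
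\end{proof}

\begin{thm}\label{thm:main}
There is a canonical isomorphism $C_\Psi(M)\simeq\Rlim C_{\Psi,Z}(\Dfm_n(M))$ in $\mathbf{D}(D)$. The induced maps
\begin{equation}\label{eq:coh}
H^i_{\Iw}(M)\to\varprojlim_nH^i_{\Psi,Z}(\Dfm_n(M))
\end{equation}
are bijective for $i\neq2$, and also for $i=2$ if $H^2_{\Iw}(M)$ is coadmissible.
\end{thm}
\begin{proof}
Consider the $D$-linear maps
\begin{equation}\label{eq:zigzag}
\begin{aligned}
C_\Psi(M)\leftarrow C_\Psi(V)\xleftarrow{\ \mu\ }C_{\Psi,Z}(V_\infty)&\to\Rlim C_{\Psi,Z}(V_n)\\
&\to\Rlim C_{\Psi,Z}(\Dfm_n(M)).
\end{aligned}
\end{equation}
The first and the last are quasi-isomorphisms by Lemma \ref{lem:radius}. The second is one by Lemma \ref{lem:division} and Remark \ref{rem:formal}(ii). The third is one because $\varprojlim V_n=V_\infty$ and, by Mittag-Leffler, $\varprojlim^1V_n=0$. All four maps are functorial in $M$ and compatible with increasing $r$. This proves the first assertion.

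By \eqref{eq:milnor} the maps \eqref{eq:coh} are surjective, so it remains to check injectivity for $i=1,2$. Let $v\in V$ represent a class in the kernel. The corresponding cocycle of $C_{\Psi,Z}(V_n)$ is $(0,1\otimes v)$ if $i=1$ and $1\otimes v$ if $i=2$.

For $i=1$ we get $1\otimes v\in(X-Y)V_n$ for all $n\in\N$. Let $\norm{\cdot}$ be a continuous seminorm on $V$. Since $D$ acts continuously, $x\mapsto\norm{\mu(x)}$ extends from $D\otimes_KV$ to a continuous seminorm on $V_n$ for some $n\in\N$. By density the extension vanishes on $(X-Y)V_n$. Hence $\norm{v}=0$ for every such seminorm, and $v=0$.

For $i=2$ we get $1\otimes v\in(X-Y)V_n+(\Psi-1)V_n$ for all $n\in\N$. Put $H=V/(\Psi-1)V=H^2_{\Iw}(M)$. Let $J\subset D_n$ be an ideal of finite codimension and $I$ its preimage in $D$, so that $D/I=D_n/J$ by density. The map
$$V_n\to(D/I)\otimes_KV\xrightarrow{\ \mu\ }V/IV$$
commutes with $\Psi$ and kills $(X-Y)V_n$. Thus the class of $v$ lies in $IH$, and its image in $H_n=D_n\otimes_DH$ lies in $JH_n$. If $H$ is coadmissible, then $\bigcap_JJH_n=0$ by Krull's intersection theorem and $H=\varprojlim H_n$. So the class of $v$ is zero.
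\end{proof}

\subsection{The individual levels}
Following \cite{Ste}, let $D_n\hot_DM^r$ be the Hausdorff completion of $D_n\otimes_DM^r$, viewed as a topological quotient of $D_n\otimes_KM^r$, and put $D_n\tot_DM=\varinjlim_rD_n\hot_DM^r$. To compute this completion we have to know that $\Zd$ has closed image in $V_n$. Lemma \ref{lem:division} does not give this, because $h$ need not extend to $V_n$. We use instead that $dt/t$ has non-zero residue.

\begin{lem}\label{lem:residue}
Let $F$ be the fraction field of $\cR_{\C_p}^r$ and let $r\leq s<1$. Then $\inf_{a\in F}\abs{1-\nabla a}_s>0$.
\end{lem}
\begin{proof}
Let $e\geq1$ be the number of zeros of $t$ in $\abs{T}\leq s$, and let $a\in F$. For $\sigma>s$ close enough to $s$, both $a$ and $1/t$ are convergent Laurent series on $\abs{T}=\sigma$, and there
$$(1-\nabla a)\,\frac{Tt'}{t}=\frac{Tt'}{t}-Ta'$$
has constant term $e$. As $\abs{Tt'/t}_\sigma\leq1$, we obtain $\abs{1-\nabla a}_\sigma\geq\abs{e}$. Now let $\sigma$ tend to $s$.
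\end{proof}

\begin{prop}\label{prop:closed}
For every $n\in\N$ the map $\Zd\colon V_n\to V_n$ is injective with closed image.
\end{prop}
\begin{proof}
Write $V$ as a direct summand of $(\cR_A^r)^d$. By the Leibniz rule $\nabla_M$ is the restriction of $\nabla+G$ for some matrix $G$ over $\cR_A^r$. With $B=D_n\hot_KA$, the operator $\lambda(Y)-\lambda(X)$ on $V_n$ is then the restriction of
$$\Theta:=\nabla+G-\lambda(X)\colon(\cR_B^r)^d\to(\cR_B^r)^d.$$
We claim that for any matrix $G$ and any $s\in[r,1)$ there is a constant $C$ with
\begin{equation}\label{eq:below}
\abs{f}_s\leq C\abs{\Theta f}_s\qquad\text{for all }f\in(\cR_B^r)^d.
\end{equation}
This suffices. Indeed, $\Zd$ divides $\lambda(Y)-\lambda(X)$ by \eqref{eq:unit}, so \eqref{eq:below} shows that $\Zd f_j\to0$ implies $f_j\to0$. Then $\Zd$ is a homeomorphism onto its image, which is therefore complete.

We may assume that $A$ is a domain. To see this, filter $A$ by ideals with graded pieces $A/\mathfrak{p}$ for primes $\mathfrak{p}$. The filtration splits in $K$-Banach spaces, since closed subspaces of a Banach space of countable type are complemented \cite[Proposition 10.5]{NFA}. So $\Theta$ is block triangular with $\abs{\cdot}_s$-bounded entries, and \eqref{eq:below} follows from the same bound for the diagonal blocks. Now $B$ is reduced, and we may use the supremum norm as its Banach norm \cite[6.2.4, Theorem 1]{BGR}.

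Suppose that \eqref{eq:below} fails. Then there are $f_j$ with $\abs{p}\leq\abs{f_j}_s\leq1$ and $\abs{\Theta f_j}_s\to0$. Choose points $x_j\colon B\to\C_p$ with $\abs{x_j(f_j)}_s=\abs{f_j}_s$. The bounded derivation $\partial=\lambda'(X)^{-1}d/dX$ of $B$ satisfies $\Theta\partial=\partial\Theta+1$, whence
\begin{equation}\label{eq:chain}
\Theta\,\frac{\partial^k}{k!}=\frac{\partial^k}{k!}\,\Theta+\frac{\partial^{k-1}}{(k-1)!}\qquad(k\geq1).
\end{equation}
Let $F^*$ be the ring of bounded sequences in the valued field $(F,\abs{\cdot}_s)$, modulo those which tend to $0$ along a fixed non-principal ultrafilter. This is a field. The derivation $\nabla$ is bounded on $F$ and so acts on $F^*$. The sequences $(x_j(\partial^kf_j/k!))_j$ and $(x_j(G-\lambda(X)))_j$ define vectors $v_k\in(F^*)^d$ and a matrix $G^*$ over $F^*$. By the choice of the $f_j$ and by \eqref{eq:chain},
$$v_0\neq0,\qquad(\nabla+G^*)v_0=0,\qquad(\nabla+G^*)v_k=v_{k-1}\quad(k\geq1).$$
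Take the least $k\geq1$ for which there is a relation $v_k=\sum_{i<k}a_iv_i$ with $a_i\in F^*$. Apply $\nabla+G^*$ to it and compare the coefficients of $v_{k-1}$. This gives $\nabla a_{k-1}=1$, contradicting Lemma \ref{lem:residue}.
\end{proof}

\begin{thm}\label{thm:levels}
The natural maps $\Dfm_n(M)\to D_n\tot_DM$ induce compatible quasi-isomorphisms
$$\Comp_n\colon C_{\Psi,Z}(\Dfm_n(M))\to C_\Psi(D_n\tot_DM).$$
The isomorphism of Theorem \ref{thm:main} is the composite of the natural maps
$$C_\Psi(M)\to\Rlim C_\Psi(D_n\otimes_DM)\to\Rlim C_\Psi(D_n\tot_DM)$$
with the inverse of $\Rlim\Comp_n$.
\end{thm}
\begin{proof}
Let $R$ be the kernel of $D_n\otimes_KV\to D_n\otimes_DV$. Then $D_n\hot_DV=V_n/\overline{R}$, where the bar denotes closure in $V_n$. The second identity in \eqref{eq:homotopy} gives
$$(X-Y)(D_n\otimes_KV)\subset R\subset(X-Y)V_n.$$
By \eqref{eq:unit} and Proposition \ref{prop:closed} we conclude that $\overline{R}=\Zd V_n$ and that
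$$0\to V_n\xrightarrow{\Zd}V_n\to D_n\hot_DV\to0$$
is exact. Passing to the direct limit over $r$ and applying Remark \ref{rem:formal}(ii) proves the first assertion. The squares
$$\begin{tikzcd}
C_{\Psi,Z}(V_\infty)\arrow[r]\arrow[d,"\mu"']&C_{\Psi,Z}(\Dfm_n(M))\arrow[d,"\Comp_n"]\\
C_\Psi(M)\arrow[r]&C_\Psi(D_n\tot_DM)
\end{tikzcd}$$
commute by the same identity and are compatible in $n$. Taking $\mathbf{Rlim}$ of the right-hand columns and comparing with \eqref{eq:zigzag} proves the second assertion.
\end{proof}

\section{Coadmissibility and perfectness of $C_\Psi(M)$}\label{sec:perfect}

The proof of the comparison theorem is complete, and we turn to its consequences for $A=K$. The idea of reading off coadmissibility from an unconditional comparison is that of \cite{SS}, where perfectness is also established for coefficients in $\C_p$ and in $L$. We need the following result.

\begin{thm}[{\cite[Theorem 3.3.12, Remark 3.2.2]{SteFin}}]\label{thm:finite}
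Let $N$ be an $L$-analytic $(\varphi_L,\Gamma_L)$-module over $\cR_B$, where $B$ is $K$-affinoid. Then $C_{\Psi,Z}(N)$ is a perfect complex of $B$-modules, and its formation commutes with derived base change along morphisms of $K$-affinoid algebras.
\end{thm}

Both conclusions hold for the complex $C_n:=C_{\Psi,Z}(\Dfm_n(M))$ of $D_n$-modules, although only $U$ acts on $\Dfm_n(M)$. Indeed, take $B=D(\Gamma_L,K)\otimes_DD_n$, which is finite free over $D_n$, and let $\gamma\in\Gamma_L$ act on $N=B\hot_KM$ as $\delta_{\gamma^{-1}}\otimes\gamma$. Then $C_{\Psi,Z}(N)=B\otimes_{D_n}C_n$ is a finite direct sum of copies of $C_n$, compatibly with base change in $D_n$.

\begin{cor}\label{cor:coadmissible}
Let $M$ be an $L$-analytic $(\varphi_L,\Gamma_L)$-module over $\cR_K$. For every $i$ the map \eqref{eq:coh} is bijective, $H^i_{\Iw}(M)$ is coadmissible, and $D_n\otimes_DH^i_{\Iw}(M)\cong H^i(C_n)$.
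\end{cor}
\begin{proof}
Since $D_{n+1}\to D_n$ is flat, the $H^i(C_n)$ form a coherent sheaf on the disc. By \cite[\S3]{ST03} their $\varprojlim^1$ vanishes, and their limit is a coadmissible module whose base change to $D_n$ is $H^i(C_n)$. Now combine Theorem \ref{thm:main} with \eqref{eq:milnor}.
\end{proof}

As $D_n$ is flat over $D$, it follows from Theorem \ref{thm:levels} that the intermediate maps $C_\Psi(D_n\otimes_DM)\to C_\Psi(D_n\tot_DM)$ are quasi-isomorphisms too.

\begin{cor}\label{cor:perfect}
Let $M$ be an $L$-analytic $(\varphi_L,\Gamma_L)$-module over $\cR_K$ and let $c\in K^\times$. Then $[M\xrightarrow{c\Psi-1}M]$ is perfect over $D$ and over $D(\Gamma_L,K)$.
\end{cor}
\begin{proof}
After multiplying the Frobenius of $M$ by $c^{-1}$ we may assume $c=1$. Choose the cover to consist of closed discs, so that the $D_n$ are principal ideal domains. Let $x$ be a point of the open disc with residue field $E$, let $N=E\otimes_KM$ be the fibre of the deformation at $x$, and put $h^i(x)=\dim_EH^i_{\Psi,Z}(N)$. We first bound these numbers independently of $x$.

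The constants of $\nabla$ in the fraction field of $\cR_E$ are $E$. So if an operator on a finite projective $\cR_E$-module satisfies the Leibniz rule for $\nabla$, the dimension of its kernel is at most the rank. The action $\nabla_N$ of $\lambda(Z)$ on $N$ is such an operator, and it is divisible by $Z$. Hence $h^0(x)\leq\operatorname{rank}M$.

As in Lemma \ref{lem:radius}, we have $H^2_{\Psi,Z}(N)=N^r/(ZN^r+(\Psi-1)N^r)$ for every $r$. This quotient is finite-dimensional, hence Hausdorff by the open mapping theorem. A linear form on it thus gives a form $\ell$ on $N$ which kills $\nabla_NN$ and is continuous on every $N^r$. By residue duality,\footnote{For $N=\cR_E$ take $w(1)\,dt=\sum_k\ell(T^{-1-k})T^k\,dT$. The general case follows by passing to direct summands of free modules.} $\ell(v)=\res(w(v)\,dt)$ for a unique $w$ in the dual module $N^\vee$. Since $\res((\nabla a+a)\,dt)=\res(d(ta))=0$ for $a\in\cR_E$, the condition $\ell\circ\nabla_N=0$ means $(\nabla_{N^\vee}+1)w=0$. Hence $h^2(x)\leq\operatorname{rank}M$. Finally, $h^0-h^1+h^2$ is constant because the $C_n$ are perfect. So $h^1$ is bounded as well.

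By Corollary \ref{cor:coadmissible} and the universal coefficient theorem, $H=H^i_{\Iw}(M)$ is the module of sections of a coherent sheaf on the disc whose fibres have bounded dimension. The torsion subsheaf has discrete support and is therefore generated by finitely many sections. The quotient is a vector bundle, and the sections of a vector bundle on the disc form a finite projective $D$-module \cite[\S1.1]{BSX}. As taking sections is exact, there is a surjection $D^k\to H$. Its kernel again comes from a vector bundle. Thus each $H^i_{\Iw}(M)$ is perfect over $D$, and so is $C_\Psi(M)$.

Averaging over $\Gamma_L/U$ exhibits $C_\Psi(M)$ as a $D(\Gamma_L,K)$-linear direct summand of $D(\Gamma_L,K)\otimes_DC_\Psi(M)$. Hence it is also perfect over $D(\Gamma_L,K)$.
\end{proof}

\end{document}
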